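\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dto}{\stackrel{d}{\to}}

\begin{document}

\title{Wilks's theorems in the $\beta$-model with dependent edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
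This paper studies likelihood ratio statistics in exponential random graph models that combine the $n$ node parameters of the $\beta$-model with finitely many parameters $\theta$ attached to subgraph counts, such as the number of triangles. The data are one dense graph with dependent edges. The model is assumed to be in a single stable phase; the interactions may have either sign and need not be weak. When the information about $\theta$ is of order $n^2$, we prove Wilks theorems for the nulls $\beta_i=\beta_i^0$, $i\le r$, and $\beta_1=\cdots=\beta_r$, for every $r\le n$. For testing $\theta$, Wilks's theorem fails in general: the statistic is asymptotically noncentral chi-square with an explicit noncentrality. In the triangle model with nearly equal node parameters it diverges under the null of independent edges, and the maximum likelihood estimator is inconsistent. Conditioning on the degree sequence removes these defects. Whenever the conditional information is at least of order $n$, which is automatic for the triangle model, the conditional maximum likelihood estimator is asymptotically normal without bias and the conditional likelihood ratio statistic obeys Wilks's theorem.
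\end{abstract}

\section{Introduction}

We study likelihood ratio tests in exponential random graph models that allow for both degree heterogeneity and dependence between edges. The $\beta$-model [\cite{CDS}] describes the first feature by giving node $i$ a parameter $\beta_i$, and its edges are independent. The Markov graphs of \cite{FS} describe the second through counts of triangles and stars, and they treat all nodes alike. The model that contains both gives a graph a probability proportional to
\[
\exp\Big\{\sum_{i=1}^n\beta_id_i+\theta_1T_1+\cdots+\theta_kT_k\Big\},
\]
where $d_i$ is the degree of node $i$ and $T_1,\ldots,T_k$ are scaled subgraph counts. It is known as the degree corrected exponential random graph model [\cite{XM}].

The two features have to be handled together. Unequal degrees produce excess triangles, so a test for transitivity must allow for the $\beta_i$. Conversely, dependence changes the variance of every degree by a constant factor, so a test about the $\beta_i$ must allow for $\theta$. Inference is difficult because there are $n+k$ parameters and one observed graph, each edge interacts with at least of order $n$ others, and the normalizing constant is not explicit.

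\cite{Yan12} proved that the theorem of \cite{Wilks} survives in the $\beta$-model, although the number of parameters grows. Their proof relies on independent edges. We determine what happens when the edges are dependent. We assume that the parameters are bounded and that the variational problem of the model has a unique nondegenerate solution. There are three main results.
\begin{itemize}
\item Wilks's theorem holds for the node parameters. If $\theta$ is known, or the information about it is of order $n^2$, then the chi-square calibration is valid for $H_0:\beta_i=\beta_i^0$, $i\le r$, and for $H_0:\beta_1=\cdots=\beta_r$, with no restriction on $r$.
\item Wilks's theorem fails for $\theta$. With information of order $n^2$, the maximum likelihood estimator (MLE) of $\theta$ has a bias that can be as large as its standard error, and the likelihood ratio statistic is noncentral chi-square. If the $\beta_i$ are nearly equal, the usual test for a triangle effect has type I error tending to one.
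\item Wilks's theorem holds for $\theta$ in the conditional likelihood given the degrees. This needs information of order $n$ only, and so covers the triangle model whether or not the degrees are heterogeneous. It holds at nonzero $\theta$, and therefore gives confidence sets for the strength of dependence.
\end{itemize}

The proofs rest on estimates, with error $O(n^{-2})$, of the mixed moments of the edge indicators. These use neither exchangeability nor correlation inequalities. For the conditional likelihood we avoid a local limit theorem for the $n$ degrees. We show instead that the conditional score is close to a sum of edge switching variables, each of which has mean zero given the degrees.

\subsection{Related work}

For independent edges, \cite{CDS} and \cite{YX} proved consistency and asymptotic normality of the MLE in the $\beta$-model. The Wilks theorems of \cite{Yan12} were sharpened in \cite{Yan23}; both papers let the parameters grow slowly, which we do not. With dyadic covariates, \cite{Graham} and \cite{YJFL} found an incidental parameter bias in the sense of \cite{NS}. \cite{Dzemski} corrected such a bias in a triangle statistic, and \cite{PG} constructed exact tests for interaction by conditioning on degrees. In these tests the dyads are independent under the null. The use of conditional likelihood to remove incidental parameters is classical [\cite{Andersen}].

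For dependent edges and exchangeable nodes, \cite{CD} obtained the variational formula for the normalizing constant. \cite{MX} found limit laws and $n^{1/2}$-consistent estimators in the two-star model. Central limit theorems for edge and subgraph counts are in \cite{FLSZ}, \cite{Winstein} and \cite{LLL}. \cite{FLSW} proved one for two-stars given the number of edges, and computed the leading terms of the first few mixed moments in the subcritical region. \cite{MSW} studied pseudo-likelihood in the edge--triangle model. These models have a fixed number of parameters.

Less is known when node parameters and dependence are both present. \cite{XM} studied the detection of sparse node effects by tests based on sums and maxima of degrees. \cite{SS} obtained rates for pseudo-likelihood estimators in generalized $\beta$-models whose dependence is controlled by known subpopulations. We know of no earlier limit law for the MLE or the likelihood ratio statistic in the model above with dependent edges.

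Sections \ref{sec:node} and \ref{sec:dep} treat hypotheses on $\beta$ and on $\theta$, respectively. Section \ref{sec:tri} works out the triangle model, and Section \ref{sec:proofs} contains all proofs.

\section{Wilks theorems for the node parameters}\label{sec:node}

Let $\cE$ be the set of unordered pairs from $\{1,\ldots,n\}$, and let $A\in\{0,1\}^{\cE}$ be the observed graph. For $F\subset\cE$, let $N(F)$ be the set of nodes covered by $F$, and put $v(F)=|N(F)|$ and $x^F=\prod_{e\in F}x_e$. We call a polynomial $U(x)=\sum_Fu_Fx^F$ \emph{dense} if, for a constant $L$ free of $n$,
\[
u_F=0\ \text{ when }v(F)>L,\qquad |u_F|\le Ln^{2-v(F)}\ \text{ when }F\ne\emptyset .
\]
The main example is $n^{2-v}$ times the number of copies of a fixed graph with $v$ nodes, which is the scaling of \cite{CD}. The copies may carry bounded weights, so dyadic covariates are included.

Fix $k$ and dense polynomials $T=(T_1,\ldots,T_k)^\top$. Put $d_i(x)=\sum_{j\ne i}x_{ij}$, $S=(d,T)$ and $\gamma=(\beta,\theta)\in\R^{n+k}$. The log-likelihood is
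\[
\ell(\gamma)=\gamma^\top S(A)-\psi(\gamma),\qquad \psi(\gamma)=\log\sum_{x\in\{0,1\}^{\cE}}e^{\gamma^\top S(x)} .
\]
From now on $\gamma$ is the true parameter. It may depend on $n$, and $\|\gamma\|_\infty\le L$. The MLE $\widehat\gamma=(\widehat\beta,\widehat\theta)$ maximizes $\ell$ over all of $\R^{n+k}$. With $H=\gamma^\top S$, define
\[
\Phi(x)=H(x)-\sum_e\{x_e\log x_e+(1-x_e)\log(1-x_e)\},\qquad x\in[0,1]^{\cE}.
\]
Our basic assumption is that for some $q\in[0,1]^{\cE}$ and some $\delta>0$ free of $n$,
\begin{equation}\label{S}
\Phi(q)-\Phi(x)\ge\delta\sum_e(x_e-q_e)^2\qquad\text{for all }x\in[0,1]^{\cE}.\tag{S}
\end{equation}

Condition \eqref{S} excludes critical points and coexisting phases. Since the entropy has second derivative at most $-4$, it holds for all $\beta$ if the eigenvalues of $\nabla^2(\theta^\top T)$ are at most $4-2\delta$ on the cube. It also holds for some arbitrarily strong interactions. Indeed, let the $T_l$ be unweighted counts of graphs with $e_l$ edges, let $\theta_l\ge0$, and let the $\beta_i$ be equal. Bounding each product of $e_l$ variables by the mean of their $e_l$th powers gives $\Phi(x)\le\sum_ef(x_e)$, where $f(p)=\Phi(p\mathbf1)/|\cE|$. Hence \eqref{S} holds if the limit of $f$ has a unique nondegenerate maximizer. By Lemma \ref{lem:stable}, it then holds in an $\ell_\infty$-ball of fixed radius around $\gamma$.

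The leading term of the Fisher information is
\[
V=(v_{ij})=\nabla S(q)^\top\Sigma\,\nabla S(q)=\begin{pmatrix}V_{11}&V_{12}\\V_{21}&V_{22}\end{pmatrix},\qquad \Sigma=\{-\nabla^2\Phi(q)\}^{-1},
\]
where $\nabla S$ has $n+k$ columns and $V_{11}$ is $n\times n$. The information left for $\theta$ is $I_n=V_{22}-V_{21}V_{11}^{-1}V_{12}$. Some results need the condition
\begin{equation}\label{I}
\lambda_{\min}(I_n)\ge\delta n^2 .\tag{I}
\end{equation}
Up to constant factors, $u^\top I_nu$ equals $\min_\alpha\sum_{i<j}\{\partial(u^\top T)(q)/\partial x_{ij}-\alpha_i-\alpha_j\}^2$. Thus \eqref{I} says that the effect of $\theta$ on the edge log-odds cannot be imitated by node effects. For the triangle count it holds as soon as the degrees are heterogeneous (Theorem \ref{thm:tri}).

Put $\bar d_i=d_i(A)-d_i(q)$ and $z_i=\bar d_i/v_{ii}^{1/2}$. We write $Y_n=\tO(\epsilon_n)$ if, for some constant $C$, $|Y_n|\le\epsilon_n(\log n)^C$ with probability tending to one. For $r\le n$ we consider the specified null $H_0:\beta_i=\beta_i^0$, $i\le r$, for which we set $\nu=r$, and the homogeneous null $H_0:\beta_1=\cdots=\beta_r$, for which we set $\nu=r-1$. All other parameters are unknown. Let $\Lambda_\beta=2\{\sup\ell-\sup_{H_0}\ell\}$.

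\begin{theorem}\label{thm:node}
Assume \eqref{S} and \eqref{I}.
\begin{itemize}
\item[(a)] With probability tending to one the MLE exists and is unique. Moreover $\|\widehat\beta-\beta\|_\infty=\tO(n^{-1/2})$ and
\[
\max_i|\widehat\beta_i-\beta_i-\bar d_i/v_{ii}|+\|\widehat\theta-\theta\|=\tO(n^{-1}).
\]
\item[(b)] Under either null, if $\nu\ge1$ is fixed, then $\Lambda_\beta\dto\chi^2_\nu$.
\item[(c)] Under either null, if $\nu\to\infty$ at any rate, then $(\Lambda_\beta-\nu)/(2\nu)^{1/2}\dto N(0,1)$.
\end{itemize}
If $\theta$ is known, the same conclusions hold without \eqref{I}.
\end{theorem}

The proof has two parts. First, $\nabla\psi(\gamma)$ equals $S(q)$ plus a correction. The correction is too large to ignore, but we show that it is almost constant on the scale of the estimation error. Second, concavity of $\ell$ reduces $\Lambda_\beta$ to a quadratic form in the $z_i$. Its limit is given by the next lemma, which with part (a) also gives the asymptotic normality of $\widehat\beta_i$.

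\begin{lemma}\label{lem:quad}
Assume \eqref{S}. If $r$ is fixed, then $z_1,\ldots,z_r$ are asymptotically independent standard normal variables. If $r\to\infty$, then $(\sum_{i\le r}z_i^2-r)/(2r)^{1/2}\dto N(0,1)$.
\end{lemma}

\section{Wilks theorems for the dependence parameters}\label{sec:dep}

Now $\beta$ is a nuisance parameter of dimension $n$. Let $D=\nabla d$, so that $(D\alpha)_{ij}=\alpha_i+\alpha_j$, and let $y^i$ be the $i$th column of $\Sigma D$. For a dense polynomial $U$ put
\[
\alpha(U)=V_{11}^{-1}D^\top\Sigma\nabla U(q),\qquad \widetilde U=U-\alpha(U)^\top d,
\]
\begin{equation}\label{bias}
b(U)=-\frac12\sum_{i=1}^n\frac{\nabla^2U(q)[y^i,y^i]+\nabla^3\Phi(q)[y^i,y^i,\Sigma\nabla\widetilde U(q)]}{v_{ii}} .
\end{equation}
Let $b_n=(b(T_1),\ldots,b(T_k))^\top$. For $H_0:\theta=\theta^0$, let $\Lambda_\theta=2\{\sup\ell-\sup_{H_0}\ell\}$.

\begin{theorem}\label{thm:mle}
Assume \eqref{S} and \eqref{I}. Then $\lambda_n=b_n^\top I_n^{-1}b_n$ is bounded, and:
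\begin{itemize}
\item[(a)] $I_n^{1/2}(\widehat\theta-\theta-I_n^{-1}b_n)\dto N(0,\mathrm{Id}_k)$. This remains true if $I_n$ and $b_n$ are evaluated at $\widehat\gamma$.
\item[(b)] Under $H_0$, $\sup_x|\PP(\Lambda_\theta\le x)-\PP\{\chi^2_k(\lambda_n)\le x\}|\to0$, where $\chi_k^2(\lambda)$ is noncentral chi-square with noncentrality $\lambda$.
\end{itemize}
\end{theorem}

Section \ref{sec:tri} shows that $\lambda_n$ can be arbitrarily large, and that the MLE can be inconsistent if \eqref{I} fails. We therefore turn to the conditional log-likelihood given the degrees,
\[
\ell_c(\theta)=\theta^\top T(A)-\log\sum_{x:\,d(x)=d(A)}e^{\theta^\top T(x)},
\]
which does not involve $\beta$. Its Fisher information is $I_n^c=\E\,\mathrm{Cov}(T\mid d)$.

\begin{theorem}\label{thm:cond}
Assume \eqref{S} and $\lambda_{\min}(I_n^c)\ge\delta n$.
\begin{itemize}
\item[(a)] With probability tending to one $\ell_c$ has a unique maximizer $\widehat\theta^c$, and
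\[
(I_n^c)^{1/2}(\widehat\theta^c-\theta)\dto N(0,\mathrm{Id}_k).
\]
\item[(b)] Under any null $H_0$ that imposes $r$ independent affine restrictions on $\theta$,
\[
2\{\sup\ell_c-\sup\nolimits_{H_0}\ell_c\}\dto\chi^2_r .
\]
\end{itemize}
\end{theorem}

The rate in (a) can lie anywhere between $n^{-1/2}$ and $n^{-1}$, and the test in (b) does not require it to be known. The condition on $I_n^c$ can be checked with the following lemma, in which $\partial_F=\prod_{e\in F}\partial/\partial x_e$.

\begin{lemma}\label{lem:info}
Assume \eqref{S}. There is $c>0$ such that, uniformly over unit vectors $u\in\R^k$,
\begin{align*}
u^\top I_n^cu&=\{1+o(1)\}\,u^\top I_nu+O(n),\\
u^\top I_n^cu&\ge c\,u^\top I_nu+c\sum_{F\ \mathrm{a\ triangle}}\{\partial_F(u^\top T)(q)\}^2-o(n).
\end{align*}
\end{lemma}

In particular, under \eqref{I} the estimator $\widehat\theta^c$ has the same asymptotic covariance as the MLE. Conditioning then removes the bias at no cost in variance.

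\section{The triangle model}\label{sec:tri}

In this section $k=1$ and $T(x)=n^{-1}\sum_{i<j<l}x_{ij}x_{jl}x_{il}$. The null $H_0:\theta=0$ says that the $\beta$-model is correct. Let $s_n^2=n^{-1}\sum_i(\beta_i-\bar\beta)^2$, where $\bar\beta$ is the mean of the $\beta_i$.

\begin{theorem}\label{thm:tri}
\begin{itemize}
\item[(a)] Condition \eqref{S} holds for all bounded $\beta$ if $\theta$ stays in a compact subset of $(-4,2)$. Whenever \eqref{S} holds, Theorem \ref{thm:cond} applies. If in addition the empirical variance of the numbers $d_i(q)/n$ is bounded away from zero, then \eqref{I} holds.
\item[(b)] Let $\theta=0$. Then $I_n^c$ is of exact order $n^2s_n^4+n$. There are $s_0,c>0$, depending only on $L$, such that if $s_n\le s_0$ and $\liminf s_n>0$, then \eqref{I} holds and $\lambda_n\ge cs_n^{-4}$ for large $n$.
\item[(c)] Let $\theta=0$ and $s_n\to0$. Then, for some $c>0$ and with probability tending to one,
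\[
\Lambda_\theta\ge\frac{c}{s_n^4+n^{-1}}\to\infty .
\]
If $s_n=O(n^{-1/4})$, then for some $c'>0$, with probability tending to one, $\ell$ has no maximizer with $\widehat\theta>-c'$.
\end{itemize}
\end{theorem}

Thus on an Erd\H{o}s--R\'enyi graph the ordinary likelihood finds a negative triangle effect with probability tending to one, while the conditional test has the correct level.

Part (c) also shows that \eqref{I} cannot be dropped from Theorem \ref{thm:node} when $\theta$ is unknown. Take $\theta=0$, equal $\beta_i$, and the specified null with $r=n$. Then
\[
\Lambda_\beta=\Lambda_\theta+2\{\sup\nolimits_{\beta'}\ell(\beta',0)-\ell(\gamma)\}-2\{\sup\nolimits_{\theta'}\ell(\beta,\theta')-\ell(\gamma)\}.
\]
The second term is $n+o_p(n)$ by Theorem \ref{thm:node} with $\theta$ known. The third is $O_p(\log n)$, because $T$ takes at most $n^3$ values and so $\E\sup_{\theta'}e^{\ell(\beta,\theta')-\ell(\gamma)}\le n^3$. Hence $\Lambda_\beta\ge(1+c/2)n$ with probability tending to one.

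\section{Proofs}\label{sec:proofs}

We first fix notation. The Euclidean and spectral norms are $\|\cdot\|$, the Frobenius norm is $\|\cdot\|_{\mathrm F}$, and $\|\cdot\|_\infty$ is the maximum norm or the matrix norm it induces. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. The set of pairs containing $i$ is $\cE_i$, and a subscript $(i)$ restricts a vector or a matrix to $\cE_i$. Throughout, $n$ is large.

Let $\cH$ be the class of dense polynomials, and write $U\in\epsilon\cH$ if $U/\epsilon\in\cH$. In this and the later classes the defining constants may change from line to line but never depend on $n$. Every estimate is uniform once those constants and $\delta$ are given. For $U\in\cH$, $F\neq\emptyset$ and bounded $x,x'$, summing over the nodes outside $N(F)$ gives
\begin{equation}\label{deriv}
|\partial_FU(x)|\lesssim n^{2-v(F)},\qquad |\partial_FU(x)-\partial_FU(x')|\lesssim n^{2-v(F)}\|x-x'\|_\infty .
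\end{equation}
So $\cH$ is unchanged if polynomials are written in the variables $x-q$.

Let $\cM$ be the class of $\cE\times\cE$ matrices with $|M_{ef}|\lesssim n^{-|f\setminus e|}$. Such matrices have bounded row and column sums, and hence bounded spectral norm. Hessians of dense polynomials belong to $\cM$. For sets of nodes we have
\begin{equation}\label{sets}
|I'\setminus I|+|I''\setminus I'|\ge|I''\setminus I|+|I'\setminus(I\cup I'')|,
\end{equation}
which shows that $\cM$ is closed under products. If $M\in\cM$, then $D^\top MD$ has diagonal entries $O(n)$ and other entries $O(1)$.

We call a law $\PP\propto e^{H}$ on $\{0,1\}^{\cE}$ \emph{stable} if $H\in\cH$ and \eqref{S} holds. The entropy has infinite slope at $0$ and $1$, so $q_e=\mu(\partial_eH(q))$, where $\mu(x)=e^x/(1+e^x)$. In particular $q_e$ is bounded away from $0$ and $1$. Put
\[
\xi=A-q,\quad w_e=q_e(1-q_e),\quad W=\mathrm{diag}(w_e),\quad J=\nabla^2H(q),\quad \Omega=W^{-1}-J=\Sigma^{-1},
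\]
and $R(y)=H(q+y)-H(q)-\nabla H(q)^\top y$. Let $\PP_q$ be the product law with means $q$, and $\KL(x\|q)$ the Kullback--Leibler divergence of $\PP_x$ from $\PP_q$. Then $\PP\propto e^{R(\xi)}\PP_q$, and \eqref{S} reads
\begin{equation}\label{S2}
\KL(x\|q)-R(x-q)\ge\delta\|x-q\|^2 .
\end{equation}
Functions of $A$ are always reduced to multilinear polynomials by
\begin{equation}\label{square}
\xi_e^2=w_e+(1-2q_e)\xi_e .
\end{equation}

\subsection{Moments under a stable law}

The lemmas of this subsection hold for every stable law.

\begin{lemma}\label{lem:stable}
\begin{itemize}
\item[(a)] $\Sigma\in\cM$, its eigenvalues are of order one, and $\Sigma_{ee}=w_e+O(n^{-1})$. For $i\ne j\le n$ we have $v_{ii}\asymp n$ and $v_{ij}=O(1)$. The entries of $V_{12}$ are $O(n)$, and $\|V_{11}^{-1}\|_\infty\lesssim n^{-1}$. Hence $\|\alpha(U)\|_\infty\lesssim1$ for $U\in\cH$.
\item[(b)] Let $U\in\cH$. There is a constant $t_0>0$ such that $\PP_t\propto e^{tU}\PP$ is stable for $|t|\le t_0$. Its quantities satisfy $\|q(t)-q\|_\infty\lesssim|t|$, $\Sigma(t)-\Sigma\in|t|\cM$ and $\dot q(t)=\Sigma(t)\nabla U(q(t))$.
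\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{S}, the eigenvalues of $\Omega$ and of its principal submatrices are at least $2\delta$. We claim that every principal submatrix $\Omega'$ has $\|\Omega'^{-1}\|_\infty\lesssim1$. Let $\|\Omega'y\|_\infty\le1$, so that $\|y\|\lesssim n$. The block of $\Omega$ with rows in $\cE_i$ and columns outside $\cE_i$ has row sums $O(1)$ and column sums $O(n^{-1})$, hence norm $O(n^{-1/2})$. The equations indexed by $\cE_i$ therefore give $\|y_{(i)}\|\lesssim n^{1/2}$. The equation indexed by $ij$ then gives
\[
|y_{ij}|\lesssim1+n^{-1/2}(\|y_{(i)}\|+\|y_{(j)}\|)+n^{-1}\|y\|\lesssim1 ,
\]
as claimed.

Now let $y=\Sigma1_f$, where $1_f$ is a coordinate vector. The columns of $J$ have norm $O(n^{-1/2})$, and $\Omega(y-w_f1_f)=w_fJ1_f$. Hence $\|y-w_f1_f\|\lesssim n^{-1/2}$, and all entries of $y-w_f1_f=WJy$ are $O(n^{-1})$. Let $\cS$ be the set of pairs disjoint from $f$. It follows that the entries of $\Omega_{\cS\cS}y_{\cS}=-\Omega_{\cS\cS^c}y_{\cS^c}$ are $O(n^{-2})$. By the claim, so are those of $y_{\cS}$. Thus $\Sigma\in\cM$.

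The bounds on the entries of $V$ follow. Since $\|D\alpha\|^2\ge(n-2)\|\alpha\|^2$, we have $\lambda_{\min}(V_{11})\gtrsim n$. If $\|V_{11}\alpha\|_\infty\le1$, then $\|\alpha\|_1\le n^{1/2}\|\alpha\|\lesssim1$, and so $v_{ii}|\alpha_i|\lesssim1$.

(b) For small $t$, by (a) and \eqref{deriv}, the map $x\mapsto x+\Sigma\{\nabla\Phi(x)+t\nabla U(x)\}$ is a contraction of a small $\ell_\infty$-ball around $q$. Its fixed point $q'$ is a critical point of $\Phi+tU$, and $\|q'-q\|_\infty\lesssim|t|$. Let $R'$ be the corresponding remainder of $H+tU$. Choose $\rho=1-C|t|$ such that $q\ge\rho q'$ and $1-q\ge\rho(1-q')$. If $x$ is in the cube and $y=x-q'$, then $q+\rho y$ is in the cube. The formula
\[
\KL(q+y\|q)=\sum_e\int_0^1\frac{(1-s)y_e^2\,ds}{(q_e+sy_e)(1-q_e-sy_e)}
\]
shows that $\KL(x\|q')\ge\KL(q+\rho y\|q)$. The polynomial $R'(y)-R(\rho y)$ lies in $|t|\cH$ and has no constant or linear term, so it is $O(|t|\|y\|^2)$. Hence \eqref{S2} holds for $(q',R')$ with $\delta/2$, and $q(t)=q'$. The other claims follow from the resolvent identity and implicit differentiation.
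\end{proof}

Let $h_e=\partial_eR(\xi)$, which is bounded and does not depend on $A_e$. Given all other edges, $A_e$ has mean $\mu(\partial_eH(q)+h_e)$. We next show that all the $h_e$ are small. The entropy bound in Step 1 is a version of the mean-field arguments of \cite{ChD}, \cite{Eldan} and \cite{Augeri}.

\begin{lemma}\label{lem:field}
There is $C$ such that $\PP(\max_e|h_e|>Cn^{-1/8})\le\exp(-n^{1/2})$.
\end{lemma}

\begin{proof}
Step 1. Let $\cS\subset\cE$, and let $\PP'\propto e^{G(\xi)}\PP_q$ on $\{0,1\}^{\cS}$, where $G$ is multilinear and $G(0)=0$. Let $\cC\subset[-1,1]^{\cS}$ be finite, and put $\|y\|_{\cC}=\max_{c\in\cC}|c^\top y|/|\cS|$. Suppose that, for some $\epsilon\le1$, we have $\log(2|\cC|)\le\epsilon^2|\cS|$ and
\[
|G(y)-G(y')|\lesssim|\cS|\,\|y-y'\|_{\cC},\qquad \KL(x\|q)-G(x-q)\ge\delta\|x-q\|^2-\epsilon|\cS|
\]
for $y,y'\in[-1,1]^{\cS}$ and $x\in[0,1]^{\cS}$. We claim that for a large constant $C_1$,
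\begin{equation}\label{entropy}
\PP'(\|\xi\|_{\cC}>C_1\epsilon^{1/2})\le e^{-\epsilon|\cS|}.
\end{equation}
Let $B$ be this event, and let $\E_B$ be expectation under $\PP'(\cdot\mid B)$. Order $\cS$ and put $M_e=\E_B(A_e\mid A_f,\,f<e)$. By Jensen's inequality the normalizing constant of $\PP'$ is at least one. The chain rule for divergence therefore gives
\[
\log\PP'(B)\le\E_B\{G(\xi)-\KL(M\|q)\}.
\]
The coordinates of $A-M$ are bounded martingale differences, so the Azuma--Hoeffding bound gives $\E_B\|A-M\|_{\cC}\le2\epsilon$. Since $\|y\|^2\ge|\cS|\,\|y\|_{\cC}^2$,
\[
\log\PP'(B)\le C\epsilon|\cS|-\delta\,\E_B\|M-q\|^2\le C\epsilon|\cS|-\delta|\cS|(C_1\epsilon^{1/2}-2\epsilon)^2 .
\]
This proves \eqref{entropy}.

Step 2. We apply \eqref{entropy} to the whole graph. Write $R$ as a finite sum of terms
\[
n^{2-v}\sum_\phi c(\phi)\prod_{ab\in\mathsf G}y_{\phi(a)\phi(b)} .
\]
Here $\mathsf G$ is a graph with $v$ nodes, at least two edges and no isolated node, $\phi$ labels its nodes, and $c$ is bounded and vanishes unless $\phi$ is injective. Choose an edge $ab$ and fix the labels of all other nodes. Whatever arrays with entries in $[-1,1]$ are placed on the other edges, the sum over the labels $j,l$ of $a,b$ has the form $\sum_{j,l}c_{jl}u_ju'_ly_{jl}$ with $u,u'\in[-1,1]^n$. Let $\cC$ consist of the coefficient vectors of these linear forms, divided by a constant, for all the polynomially many arrays $(c_{jl})$ and all sign vectors $u,u'$. Then $\log|\cC|\lesssim n$, and each such sum is $O(n^2\|y\|_{\cC})$.

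For arguments in $[-1,1]^{\cE}$ this gives
\begin{align}
|R(y)-R(y')|&\lesssim n^2\|y-y'\|_{\cC},\label{G1}\\
|R(y+y')-R(y)-R(y')|&\lesssim n\|y\|_{\cC}&&\text{if }y=0\text{ on }\cE_i\text{ and }y'=0\text{ off }\cE_i,\label{G2}\\
|\partial_{ij}R(y)|&\lesssim\|y\|_{\cC}&&\text{if }y=0\text{ on }\cE_i\cup\cE_j.\label{G3}
\end{align}
For \eqref{G1}, change one factor at a time. In \eqref{G2} one label equals $i$, in \eqref{G3} two labels equal $i$ and $j$, and in both cases every surviving term has an edge that avoids the fixed labels. By \eqref{S2}, \eqref{G1} and \eqref{entropy} with $\epsilon\asymp n^{-1/2}$, we have $\|\xi\|_{\cC}\lesssim n^{-1/4}$ outside an event of probability $\exp(-cn^{3/2})$. Setting $\xi_{(i)}$ to zero changes $\|\xi\|_{\cC}$ by $O(n^{-1})$.

Step 3. We apply \eqref{entropy} to $\cS=\cE_i$. Condition on the part $y$ of $\xi$ off $\cE_i$, and suppose $\|y\|_{\cC}\lesssim n^{-1/4}$. The conditional law has $G(y')=R(y+y')-R(y)$. By \eqref{S2} and \eqref{G2}, the divergence condition of Step 1 holds with $\epsilon\asymp n^{-1/4}$.

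Consider the following polynomials in $y'$: the function $G$, the functions $n\,\partial_{ij}R(y+y')$ for $j\ne i$, and the same functions with $y_{(j)}$ set to zero. By \eqref{deriv}, each has coefficients $|g_F|\lesssim n^{1-|F|}$, $F\subset\cE_i$. Its gradient is therefore a combination, with bounded total weight, of the bounded vectors $(n^{|F|}g_{F\cup\{e\}})_{e\notin F}$. Take these polynomially many vectors, divided by a constant, as a new family $\cC'$. Then \eqref{entropy} gives $\|\xi_{(i)}\|_{\cC'}\lesssim n^{-1/8}$ outside an event of probability $\exp(-cn^{3/4})$.

So, outside the union of the exceptional events, setting $\xi_{(i)}$ to zero changes $\partial_{ij}R(\xi)$ by $O(n^{-1/8})$, whether or not $\xi_{(j)}$ has been set to zero before. Set both to zero and use \eqref{G3}.
\end{proof}

For a set $I$ of boundedly many nodes, let $\cA_I$ be the class of polynomials $\sum_Gg_G\xi^G$ of bounded degree with $|g_G|\lesssim n^{-|N(G)\setminus I|}$. Their total absolute coefficient is $O(1)$. The following rules come from counting free nodes, together with \eqref{sets} and \eqref{square}.
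\begin{itemize}
\item[(R1)] If $I'\supset I$, the monomials of an element of $\cA_I$ that cover $I'\setminus I$ form an element of $n^{-|I'\setminus I|}\cA_{I'}$.
\item[(R2)] $\cA_I$ is closed under products. In a product, the pairs of monomials that share a node outside $I$ contribute an element of $n^{-1}\cA_I$, since that node carries a factor $n^{-2}$.
\item[(R3)] $\sum_fM_{ef}\cA_f\subset\cA_e$ for $M\in\cM$. Also $n^{-1}\sum_l\cA_{I\cup\{l\}}\subset\cA_I$ and $n^{2-j}\sum_{|I|=j}\cA_I\subset\cH$.
\end{itemize}
We call a random variable \emph{negligible} if its absolute mean is $O(n^{-3})$. We have $h_e\in\cA_e$, and each of its monomials has a node outside $e$. By Lemma \ref{lem:field}, a smooth function of $h_e$ equals its Taylor polynomial of degree $23$ up to a negligible error.

\begin{lemma}\label{lem:mom}
Let $m_F=\E\xi^F$, where $F\ne\emptyset$ has bounded size.
\begin{itemize}
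\item[(a)] $m_F=O(n^{-1})$, and $m_F=O(n^{-2})$ if $v(F)\ge4$.
\item[(b)] $m_{\{e,f\}}=\Sigma_{ef}+O(n^{-2})$ for $e\neq f$, and $m_F=w^F\partial_FH(q)+O(n^{-2})$ if $F$ is a triangle.
\item[(c)] In Lemma \ref{lem:stable}(b), $m_F(t)=\E_t\{A-q(t)\}^F$ satisfies $|m_F(t)-m_F|\lesssim|t|n^{-1}+n^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Step 1. We derive a recursion. Let $\mu_e$ and $\mu_e'$ be the conditional mean and variance of $A_e$ given the other edges, and put $\eta_e=A_e-\mu_e$. Then
\[
(W\Omega\xi)_e=\eta_e+\{\mu_e-q_e-w_e(J\xi)_e\}.
\]
The linear part of $h_e$ is $(J\xi)_e$. By (R2), each power $h_e^j$ with $j\ge2$ consists, up to $n^{-1}\cA_e$, of monomials with at least two pairs and at least two nodes outside $e$. Multiply by $\Gamma=\Sigma W^{-1}\in\cM$ and use (R3). Up to a negligible error,
\[
\xi_e=(\Gamma\eta)_e+Q_e+n^{-1}Q_e',
\]
where $Q_e,Q_e'\in\cA_e$ and every monomial of $Q_e$ has at least two pairs. For $e\in F$ and $F_0=F\setminus\{e\}$, multiply by $\xi^{F_0}$ and take expectations:
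\begin{equation}\label{rec}
m_F=\sum_{f\in F_0}\Gamma_{ef}\E(\xi^{F_0\setminus\{f\}}\mu_f')+\E(\xi^{F_0}Q_e)+n^{-1}\E(\xi^{F_0}Q_e')+O(n^{-3}).
\end{equation}
This expresses $m_F$ through moments with more pairs. We shall argue by downward induction on $|F|$.

Step 2. We start the induction. Let $L_0$ bound the degree of $R$, and let $F$ have any fixed size greater than $16L_0$. Let $R_F$ be the sum of the monomials of $R(\xi)$ that contain a pair of $F$. Given the edges off $F$, the law of $A_F$ is proportional to $e^{R_F}\PP_q$. On the good event of Lemma \ref{lem:field}, by \eqref{deriv}, all coefficients of $R_F$ as a polynomial in $(\xi_e)_{e\in F}$ are $O(n^{-1/8})$. For $j\le16$, each term of $R_F^j$ misses some pair of $F$, so $\xi^FR_F^j$ has mean zero under $\PP_q$. Expanding $e^{R_F}$ gives $m_F=O(n^{-2})$.

Step 3. We prove (a). In \eqref{rec}, the first and third terms are $O(n^{-1})$. The monomials $\xi^G$ of $Q_e$ that meet $N(F)\setminus e$ have total coefficient $O(n^{-1})$ by (R1). Any other monomial gives $m_{F_0\cup G}$ with $|F_0\cup G|>|F|$. By induction, $m_F=O(n^{-1})$.

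By \eqref{square}, it follows that a product of boundedly many $\xi_e$ has mean $O(n^{-1})$ whenever some pair occurs in it exactly once. With (R1) this gives
\begin{equation}\label{once}
\E(\xi^{G}Q)=O(n^{-1})\qquad\text{if }Q\in\cA_I\text{ and }N(G)\not\subset I .
\end{equation}

Now let $v(F)\ge4$. In the first term of \eqref{rec}, either $f$ is disjoint from $e$ and $\Gamma_{ef}=O(n^{-2})$, or $F_0\setminus\{f\}$ has a node outside $f$ and \eqref{once} applies. The third term is also $O(n^{-2})$ by \eqref{once}. In the second term, sort the monomials $\xi^G$ by how many nodes of $N(F)\setminus e$ they cover. Those covering at least two have total coefficient $O(n^{-2})$. Those covering exactly one have total coefficient $O(n^{-1})$, and they miss another such node, so each has $\E(\xi^{F_0}\xi^G)=O(n^{-1})$. Those covering none give $m_{F_0\cup G}$, with more pairs and at least four nodes. By induction, $m_F=O(n^{-2})$.

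Step 4. We prove (b). For disjoint $e,f$ both sides are $O(n^{-2})$. Let $F=\{e,f\}$ with $f\setminus e=\{p\}$. Since $\E\mu_f'=w_f+O(n^{-1})$, the first term of \eqref{rec} is $\Sigma_{ef}+O(n^{-2})$. The third is $O(n^{-2})$. A monomial of $Q_e$ that misses $p$ gives a moment on at least four nodes. Those that cover $p$ have total coefficient $O(n^{-1})$, and each contains a pair other than $f$. So the second term is $O(n^{-2})$.

Let $F=\{e,f,g\}$ be a triangle with $N(F)\setminus e=\{p\}$. Then $m_F=\E\{\xi_f\xi_g(\mu_e-q_e)\}$. In the Taylor polynomial of $\mu_e-q_e$, the constant term is $O(n^{-1})$, the coefficient of $\xi_f\xi_g$ is $w_e\partial_FH(q)+O(n^{-2})$, and every nonconstant monomial has a node outside $e$. As before, all monomials other than $\xi_f\xi_g$ contribute $O(n^{-2})$. Finally $\E(\xi_f^2\xi_g^2)=w_fw_g+O(n^{-1})$.

Step 5. For $v(F)\ge3$, part (c) follows from (a), (b) and Lemma \ref{lem:stable}(b). For $F=\{e\}$, write $Q_{e,G}$ and $Q'_{e,G}$ for the coefficients of $Q_e$ and $Q_e'$. Then \eqref{rec} gives
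\[
m_{\{e\}}=\sum_{v(G)=3}Q_{e,G}\,m_G+n^{-1}Q'_{e,\emptyset}+O(n^{-2}).
\]
These coefficients are built from $\Gamma$, the coefficients of $R$, and smooth functions of the $q_f$, by a fixed number of the sums and products in (R2) and (R3). Under $\PP_t$ each ingredient changes by $O(|t|)$ times its bound. The same is therefore true of the coefficients, and (c) follows.
\end{proof}

Lemma \ref{lem:mom} gives $\E\bar d_i=O(1)$ and $\E\bar d_i\bar d_j=v_{ij}+O(1)$ for all $i,j$. Also $\E U'-U'(q)=\sum_{F\ne\emptyset}\partial_FU'(q)m_F$ for $U'\in\cH$. Hence, when $\PP$ is replaced by $\PP_t$ and $q$ by $q(t)$,
\begin{equation}\label{corr}
\begin{aligned}
\E U'-U'(q)\ &\text{ changes by }O(n|t|+1),\\
\E a^\top A-a^\top q\ &\text{ changes by }O\{\|a\|_1(|t|n^{-1}+n^{-2})\}.
\end{aligned}
\end{equation}

In an exponential family, accurate means give a central limit theorem. Let $\cU$ be the class of $U\in n^{-1/2}\cH$ with $\|\nabla U(q)\|\lesssim1$; it contains $n^{-1}\cH$. For a polynomial $U$, put $u_F=\partial_FU(q)$, $a=\nabla U(q)$, $B=\nabla^2U(q)$ and
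\[
\sigma^2(U)=a^\top\Sigma a+\tfrac12\tr(B\Sigma B\Sigma)+\sum_{F\ \mathrm{a\ triangle}}u_F^2w^F .
\]
For $U\in\cH$ the last two terms are nonnegative and $O(n)$.

\begin{lemma}\label{lem:mgf}
\begin{itemize}
\item[(a)] If $U\in\cH$ and $|t|\le t_0$, then $\log\E e^{t(U-\E U)}\lesssim t^2(\|a\|^2+n)+|t|$.
\item[(b)] If $U\in\cU$, then $\log\E e^{U-\E U}=\sigma^2(U)/2+O(n^{-1/2})$.
\item[(c)] If $U\in\cH$ and all its monomials in $\xi$ have at least four nodes, then $U=O_p(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use $\log\E e^{tU}=\int_0^t\E_sU\,ds$.

(a) By Lemma \ref{lem:stable}(b) and Gronwall's inequality, $\|\nabla U(q(s))\|\lesssim\|a\|$. So $|U(q(s))-U(q)|\lesssim|s|\,\|a\|^2$, and \eqref{corr} gives the claim.

(c) Here $q(s)=q$, and $\E_sU=O(1)$ by Lemma \ref{lem:mom}(a). So $\E e^{\pm t_0U}=O(1)$.

(b) Suppose first that $a=0$, $\|B\|_{\mathrm F}\lesssim1$ and $U\in\epsilon\cH$ with $\epsilon\to0$. For $0\le s\le1$ we have $q(s)=q$ and
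\[
\Sigma(s)=(\Omega-sB)^{-1}=\Sigma+s\Sigma B\Sigma+s^2\Sigma B\Sigma(s)B\Sigma .
\]
By Lemma \ref{lem:mom},
\[
\E_sU=U(q)+\tfrac12\tr\{B\Sigma(s)\}+\sum_{F\ \mathrm{a\ triangle}}u_Fw^F\{\partial_FH(q)+su_F\}+O\Big(n^{-2}\sum_{F\ne\emptyset}|u_F|\Big).
\]
The term in $s^2$ contributes $O(\|B\|_{\mathrm F}^2\|B\|)=O(\epsilon)$. Therefore
\begin{equation}\label{nonlin}
\log\E e^{U-\E U}=\tfrac12\sigma^2(U)+O\Big(\epsilon+n^{-2}\sum_{F\ne\emptyset}|u_F|\Big).
\end{equation}

A general $U\in\cU$ is $a^\top A+U_2$, and \eqref{nonlin} applies to $U_2$ with error $O(n^{-1/2})$. Consider the laws proportional to $e^{U_2+sa^\top A}\PP$ for $0\le s\le1$. They are tilts of $\PP$ by elements of $n^{-1/2}\cH$. Their centers start at $q$ and move with velocity $\Sigma(s)a$, where $\|\Sigma(s)-\Sigma\|\lesssim n^{-1/2}$. Since $\|a\|_1\lesssim n$, by \eqref{corr} the mean of $a^\top A$ under these laws is $\E a^\top A+s\,a^\top\Sigma a+O(n^{-1/2})$. Integrate over $s$ and add \eqref{nonlin}.
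\end{proof}

Part (b) applies to every fixed multiple of $U\in\cU$. So $U-\E U$ is asymptotically $N(0,\sigma^2(U))$, has bounded exponential moments, and has variance $\sigma^2(U)+o(1)$. In particular, polynomially many elements of $\cU$ with bounded means are simultaneously $\tO(1)$. This covers the $z_i$, and linear forms in $\xi$ with deterministic coefficients $O(n^{-1})$.

\begin{proof}[Proof of Lemma \ref{lem:quad}]
For fixed $r$, apply Lemma \ref{lem:mgf}(b) to linear combinations of $z_1,\ldots,z_r$, using $\E z_i=O(n^{-1/2})$ and $v_{ij}=O(1)$ for $i\ne j$.

Let $r\to\infty$ and $U=r^{-1/2}\sum_{i\le r}z_i^2$, so that $\E U=r^{1/2}+o(1)$. The linear part of $U$ comes from \eqref{square} and has coefficient vector of norm $O(n^{-1/2})$, so its fluctuation is $o_p(1)$. The nonlinear part lies in $r^{-1/2}\cH$ and has $\sum|u_F|\lesssim r^{1/2}n$. If $D_i$ is the $i$th column of $D$, then $B$ differs from $2r^{-1/2}\sum_{i\le r}D_iD_i^\top/v_{ii}$ by a diagonal matrix of Frobenius norm $O(n^{-1/2})$. Hence
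\[
\tfrac12\tr(B\Sigma B\Sigma)=\frac2r\sum_{i,j\le r}\frac{v_{ij}^2}{v_{ii}v_{jj}}+o(1)\to2 .
\]
Apply \eqref{nonlin} to fixed multiples of the nonlinear part.
\end{proof}

\subsection{Proof of Theorem \ref{thm:node}}

For $u=(u_\beta,u_\theta)\in\R^{n+k}$, put $|u|^2=n\|u_\beta\|^2+n^2\|u_\theta\|^2$, and let $|\cdot|_*$ be the dual norm. Then $\|u\|_\infty\le n^{-1/2}|u|$. By \eqref{I}, $\|\nabla S(q)u\|\gtrsim n\|u_\theta\|$. Also $\|\nabla S(q)u\|\ge(n-2)^{1/2}\|u_\beta\|-Cn\|u_\theta\|$. Hence $u^\top Vu\asymp|u|^2$. This is the only use of \eqref{I}; if $\theta$ is known, delete the $\theta$-coordinates throughout. The proof has four steps.

Step 1. We expand $\ell$ locally. Let $\|u\|_\infty,\|u'\|_\infty\le\epsilon$, where $n^{-1}\le\epsilon\to0$. By Lemma \ref{lem:stable}(b), the Jacobian of $u\mapsto S(q(\gamma+u))$ is the matrix $V$ evaluated at $\gamma+u$. It differs from $V$ by $O(\epsilon)$ as a map from $|\cdot|$ to $|\cdot|_*$. By \eqref{corr}, the correction $\nabla\psi-S(q)$ varies by $O(\epsilon)$ in each $\beta$-coordinate and by $O(n\epsilon)$ in each $\theta$-coordinate. Therefore
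\begin{align}
|\nabla\psi(\gamma+u)-\nabla\psi(\gamma+u')-V(u-u')|_*&\lesssim\epsilon(|u-u'|+1),\label{L1}\\
|\partial_i\psi(\gamma+u)-d_i(q)-(Vu)_i|&\lesssim n\epsilon^2+1\qquad(i\le n).\label{L2}
\end{align}
If $\gamma'-\gamma$ and $u$ have maximum norm $\tO(n^{-1/2})$, integrating \eqref{L1} gives
\begin{equation}\label{Q}
\ell(\gamma'+u)-\ell(\gamma')=\nabla\ell(\gamma')^\top u-\tfrac12u^\top Vu+\tO(n^{-1/2})(|u|^2+|u|).
\end{equation}
We shall use the following consequence.
\begin{itemize}
\item[(C)] Suppose $|\nabla\ell(\gamma')^\top u|\le\kappa|u|$ for all $u$ in a subspace $\cL$, where $n^{-1/3}\le\kappa=\tO(1)$. Then $\ell$ has a unique maximizer on $\gamma'+\cL$. It is within $|\cdot|$-distance $O(\kappa)$ of $\gamma'$, and the maximum is $\ell(\gamma')+O(\kappa^2)$.
\end{itemize}
Indeed, \eqref{Q} is negative on the sphere $|u|=C\kappa$ in $\cL$, and $\ell$ is concave and analytic.

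Step 2. We prove (a). For a deterministic set $I$ of nodes, let $u^I$ have coordinates $\bar d_i/v_{ii}$ for $i\in I$ and zero otherwise. Then $\|u^I\|_\infty=\tO(n^{-1/2})$ and $|u^I|=\tO(n^{1/2})$. For $i\le n$, the sum $\sum_{j\ne i}v_{ij}u^I_j$ is a linear form in $\xi$ with coefficients $O(n^{-1})$. So the $i$th coordinate of $\nabla\ell(\gamma)-Vu^I$ is $\bar d_i1\{i\notin I\}+\tO(1)$, uniformly in $i$. The $\theta$-coordinates are $\tO(n)$, since $n^{-1}\cH\subset\cU$. By \eqref{L1},
\begin{equation}\label{grad}
\big|\nabla\ell(\gamma+u^I)-\big((\bar d_i1\{i\notin I\})_{i\le n},\,0\big)\big|_*=\tO(1).
\end{equation}
Write $u^*$ for $u^I$ with $I=\{1,\ldots,n\}$. By (C), the MLE exists and is unique, $u'=\widehat\gamma-\gamma-u^*$ has $|u'|=\tO(1)$, and
\begin{equation}\label{full}
\sup\ell=\ell(\gamma+u^*)+\tO(1).
\end{equation}
The $i$th likelihood equation and \eqref{L2} give $(Vu')_i=\tO(1)$. The off-diagonal terms in $(Vu')_i$ add up to $O(|u'|)$. Hence $\max_{i\le n}|u'_i|=\tO(n^{-1})$, which proves (a).

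Step 3. Let $r\le n^{1/10}$. Under either null, the null parameter space is $\gamma+\cL$ for a subspace $\cL$. Let $\Delta$ have coordinates $\widehat\beta_i-\beta_i-c$ for $i\le r$ and zero otherwise. Here $c=0$ for the specified null, and $c=\sum_{i\le r}v_{ii}(\widehat\beta_i-\beta_i)/\sum_{i\le r}v_{ii}$ for the homogeneous null. Then $\widehat\gamma-\Delta\in\gamma+\cL$, and the vector $(v_{ii}\Delta_i)_i$ is orthogonal to $\cL$. By \eqref{L1}, $\nabla\ell(\widehat\gamma-\Delta)$ differs from this vector by $\tO(rn^{-1/2})$ in dual norm. So (C) with $\kappa=n^{-1/3}$ gives $\sup_{H_0}\ell=\ell(\widehat\gamma-\Delta)+o_p(1)$. By \eqref{Q} and part (a),
\[
\Lambda_\beta=\sum_{i\le r}v_{ii}\Delta_i^2+o_p(1)=\sum_{i\le r}z_i^2-(r-\nu)\frac{(\sum_{i\le r}v_{ii}^{1/2}z_i)^2}{\sum_{i\le r}v_{ii}}+o_p(1).
\]
The subtracted term has bounded mean. Lemma \ref{lem:quad} now gives (b), and (c) in this range of $r$.

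Step 4. Let $r>n^{1/10}$ and $I_0=\{r+1,\ldots,n\}$. Then $u^{I_0}\in\cL$. Since $\sum_{i\le r}\bar d_i=O_p\{(rn)^{1/2}\}$, under either null \eqref{grad} and (C) give $\sup_{H_0}\ell=\ell(\gamma+u^{I_0})+\tO(1)$. In view of \eqref{full} and Lemma \ref{lem:quad}, it remains to show that for each deterministic $I$,
\begin{equation}\label{value}
2\{\ell(\gamma+u^I)-\ell(\gamma)\}=\sum_{i\in I}z_i^2+\tO(1).
\end{equation}
For $u\in\R^n$ and $y=\Sigma Du$, differentiating the equation $\nabla\Phi(q)=0$ gives, in maximum norm,
\begin{equation}\label{qexp}
q(\beta+u,\theta)=q+y+\tfrac12\Sigma\nabla^3\Phi(q)[y,y,\cdot]+O(\|u\|_\infty^3).
\end{equation}
Take $u$ to be the $\beta$-part of $u^I$. The left side of \eqref{value} is $2\int_0^1u^\top\{d(A)-\E_{\beta+tu,\theta}\,d\}\,dt$. The correction $\E d-d(q)$ contributes $\tO(1)$ to this integral. Indeed, at $t=0$ it gives a linear form in $\xi$ with coefficients $O(n^{-1})$, and its coordinates vary by $\tO(n^{-1/2})$ while $\|u\|_1=\tO(n^{1/2})$. By \eqref{qexp}, the left side of \eqref{value} is therefore
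\[
\sum_{i\in I}z_i^2-\sum_{i\ne j}v_{ij}u_iu_j-\frac13\sum_{i,j,l}\nabla^3\Phi(q)[y^i,y^j,y^l]\,u_iu_ju_l+\tO(1).
\]
We have $|y^i_e|\lesssim n^{-|\{i\}\setminus e|}$ and $|\nabla^3\Phi(q)_{efg}|\lesssim n^{2-|e\cup f\cup g|}$. Thus $|\nabla^3\Phi(q)[y^i,y^j,y^l]|\lesssim n^{2-|\{i,j,l\}|}$.

Substitute $u_i=\sum_{i'}\xi_{ii'}/v_{ii}$ in the second and third sums. Each becomes a sum of products of two or three factors $\xi$, with coefficients $O(n^{2-v})$. Here $v\ge4$ is the number of nodes involved when the primed indices are distinct from each other and from the unprimed ones. The terms of that kind sum to $O_p(1)$ by Lemma \ref{lem:mgf}(c). The remaining terms form an element of $n^{-1}\cH\subset\cU$, and its mean is bounded. To see this, note that the terms on $v-1\ge3$ nodes have total coefficient $O(n)$ and contain some pair exactly once, while the terms on fewer nodes have total coefficient $O(1)$. This proves \eqref{value} and the theorem. \qed

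\subsection{Proof of Theorem \ref{thm:mle}}

Let $\widehat\gamma^0=(\widehat\beta^0,\theta)$ be the MLE with $\theta$ held at its true value. By Theorem \ref{thm:node} with $\theta$ known, $u=\widehat\beta^0-\beta$ has coordinates $\bar d_i/v_{ii}+\tO(n^{-1})$. The likelihood equations give
\[
\nabla\ell(\widehat\gamma^0)=(0,g_n),\qquad g_n=\widetilde T(A)-\E_{\widehat\gamma^0}\widetilde T .
\]
Let $U$ be a component of $T$. Then $\widetilde U\in\cH$ and $D^\top\Sigma\nabla\widetilde U(q)=0$. By \eqref{corr} and \eqref{qexp},
\[
\E_{\widehat\gamma^0}\widetilde U-\E\widetilde U=\tfrac12u^\top Ku+\tO(n^{1/2}),\qquad K=D^\top\Sigma\{\nabla^2U(q)+\nabla^3\Phi(q)[\Sigma\nabla\widetilde U(q),\cdot,\cdot]\}\Sigma D .
\]
The matrix in braces belongs to $\cM$, so $K_{ii}=O(n)$ and $K_{ij}=O(1)$ for $i\ne j$. Hence $b(U)=-\frac12\sum_iK_{ii}/v_{ii}=O(n)$, and
\[
u^\top Ku=\sum_{i,j}\frac{K_{ij}\bar d_i\bar d_j}{v_{ii}v_{jj}}+\tO(n^{1/2}).
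\]
The last sum lies in $n^{1/2}\cU$ and has mean $-2b(U)+O(1)$. We have shown, without using \eqref{I}, that
\begin{equation}\label{score}
g_n=\widetilde T-\E\widetilde T+b_n+\tO(n^{1/2}).
\end{equation}

Now assume \eqref{I}. Since $I_n=\nabla\widetilde T(q)^\top\Sigma\nabla\widetilde T(q)$, Lemma \ref{lem:mgf}(b) gives $I_n^{-1/2}(\widetilde T-\E\widetilde T)\dto N(0,\mathrm{Id}_k)$. We have $|\widehat\gamma-\widehat\gamma^0|=\tO(1)$, so \eqref{L1} gives $|\widehat\gamma-\widehat\gamma^0-V^{-1}(0,g_n)|=\tO(n^{-1/2})$. With \eqref{Q}, this yields
\[
\widehat\theta-\theta=I_n^{-1}g_n+o_p(n^{-1}),\qquad \Lambda_\theta=g_n^\top I_n^{-1}g_n+o_p(1).
\]
The limit laws now follow from \eqref{score}. When $\gamma$ is replaced by $\widehat\gamma$, each factor in $I_n$ and in \eqref{bias} changes by $\tO(n^{-1/2})$ times its bound, by Lemma \ref{lem:stable} and the resolvent identity for $V_{11}$. So $I_n$ changes by $o_p(n^2)$ and $b_n$ by $o_p(n)$. \qed

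\subsection{Proofs of Theorem \ref{thm:cond} and Lemma \ref{lem:info}}

We first identify the part of a polynomial that is explained by the degrees. Let $\pi_i=\Sigma_{(i)}\mathbf1/v_{ii}$. This vector on $\cE_i$ has entries $O(n^{-1})$ that sum to one. For $U\in\cH$ with $B=\nabla^2U(q)$, define
\[
U^{d}=\sum_i\alpha_i(U)\bar d_i+\frac12\sum_i\kappa_i(U)\bar d_i^{\,2},\qquad \kappa_i(U)=\pi_i^\top B_{(i)}\pi_i,\qquad U^\circ=U-U^{d}.
\]
The map $U\mapsto U^\circ$ is linear and preserves $\cH$ and $\cU$. The quadratic term matters when the information is of order $n$, because $\theta$ also affects the variances of the degrees.

Call a sequence of random variables $Y$ \emph{flat} if $\E|\E(Y\mid d)-\E Y|\to0$. Sums of flat variables are flat. Call $Y\in\cU$ \emph{small} if the sum of the squares of its coefficients $\partial_FY(q)$ with $2\le v(F)\le3$ tends to zero. Then $\sigma^2(Y)\to0$, so small polynomials are flat by Lemma \ref{lem:mgf}(b). All elements of $n^{-3/2}\cH$ are small.

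\begin{lemma}\label{lem:flat}
Under a stable law, $U^\circ$ is flat for every $U\in\cU$.
\end{lemma}

\begin{proof}
Step 1. We construct variables with mean zero given $d$. They come from the classical switching along a four-cycle, which also underlies the tetrad estimator of \cite{Graham}. For distinct nodes $i,j,l,l'$, let $I=\{i,j,l,l'\}$ and $C=\{ij,jl,ll',l'i\}$. Give the pairs $ij,ll'$ the sign $s_f=1$ and the other two the sign $s_f=-1$. Let $R_C$ be the sum of the monomials of $R(\xi)$ that contain a pair of $C$, and put
\[
\chi_C=\prod_{s_f=1}\frac{A_f}{q_f}\prod_{s_f=-1}\frac{1-A_f}{1-q_f}-\prod_{s_f=-1}\frac{A_f}{q_f}\prod_{s_f=1}\frac{1-A_f}{1-q_f},\qquad \zeta_C=\chi_Ce^{-R_C}.
\]
Given the edges off $C$, the law of $A_C$ is proportional to $e^{R_C}\PP_q$. The two configurations on which $\chi_C\ne0$ have the same degrees. Hence
\begin{equation}\label{switch}
\E(\zeta_C\mid d,\ A_f\text{ for }f\notin C)=0 .
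\end{equation}

We now expand $\zeta_C$. The polynomial $\chi_C$ has no constant term, and its linear part is $\sum_{f\in C}s_f\xi_f/w_f$. Up to $n^{-1}\cA_I$, we have $R_C=\sum_{f\in C}\xi_fh_f^I$, where $h_f^I$ consists of the monomials of $h_f$ with no node in $I\setminus f$. Every pair in these monomials has a node outside $I$. By Lemma \ref{lem:field}, we may replace $e^{-R_C}$ by its Taylor polynomial with a negligible error. Such errors will be summed with total weight $O(n^{3/2})$, and we omit them.

The constant term of $\chi_C\xi_f$ is $s_f$. So, up to $n^{-1}\cA_I$, the product $-\chi_CR_C$ has no constant term and has linear part $-\sum_fs_f(J\xi)_f$. By (R2), the higher powers of $R_C$ give only monomials with at least two pairs, again up to $n^{-1}\cA_I$. Put $\tau=\Omega\xi$, $\bar\tau_i=n^{-1}\sum_l\tau_{il}$ and $\bar\tau=n^{-1}\sum_i\bar\tau_i$. Averaging over $l,l'$ gives
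\begin{equation}\label{Z}
Z_{ij}:=n^{-2}\sum_{l,l'}\zeta_C=\tau_{ij}-\bar\tau_i-\bar\tau_j+\bar\tau+P_{ij}+n^{-1}P'_{ij},
\end{equation}
where $P_{ij},P'_{ij}\in\cA_{\{i,j\}}$ and all monomials of $P_{ij}$ have at least two pairs. For a third node $p$, let $Z^p_{ij}$ be the same sum restricted to $l,l'\ne p$. Then $Z^p_{ij}-Z_{ij}\in n^{-1}\cA_{\{i,j,p\}}$. By \eqref{switch}, the variables $Z_{ij}$, $\xi_{ip}Z_{ij}^p$ and $\xi_{ip}\xi_{jp}Z^p_{ij}$ have mean zero given $d$.

The monomials of $U$ on at least four nodes form a small polynomial. It remains to treat the linear, triangle and two-star parts of $U$, less the corresponding parts of $U^d$.

Step 2. The linear part is $a^\top\xi$ with $a=\nabla U(q)-D\alpha(U)$. The vector $y=\Sigma a$ satisfies $D^\top y=0$, $\|y\|\lesssim1$ and $\|y\|_\infty\lesssim n^{-1/2}$. By \eqref{Z}, up to $n^{-3/2}\cH$,
\[
\sum_ey_eZ_e=a^\top\xi+\sum_ey_eP_e .
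\]
Consider the matrix of coefficients $P_{e,F}$ with $v(F)=3$. Its absolute sums are $O(1)$ for fixed $e$ and $O(n^{-1})$ for fixed $F$, so its norm is $O(n^{-1/2})$. Hence $\sum_ey_eP_e$ is small, and $a^\top\xi$ is flat.

Step 3. The triangle part is $\sum_Fu_F\xi^F$ with $F=\{ij,ip,jp\}$ and $u_F=O(n^{-3/2})$. By \eqref{Z} and (R1), up to $n^{-1}\cA_{\{i,j,p\}}$, the variable $w_{ij}Z^p_{ij}$ equals $\xi_{ij}$ plus monomials that miss $p$ and have a node outside $\{i,j\}$. After multiplication by $\xi_{ip}\xi_{jp}$ these have at least four nodes. By (R3), $\sum_Fu_Fw_{ij}\xi_{ip}\xi_{jp}Z^p_{ij}$ differs from the triangle part by a small polynomial. So the triangle part is flat.

Step 4. The two-star part is one half of
\[
\sum_i\{\xi_{(i)}^\top B_{(i)}\xi_{(i)}-\kappa_i(U)\bar d_i^{\,2}\}=\sum_i\xi_{(i)}^\top(\mathrm{Id}-\mathbf1\pi_i^\top)B_{(i)}(\mathrm{Id}+\pi_i\mathbf1^\top)\xi_{(i)}=\sum_{i\ne p}\xi_{ip}\,(c^{ip})^\top\xi_{(i)} ,
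\]
where the $c^{ip}$ are the columns of the middle matrix. They have entries $O(n^{-3/2})$ and satisfy $\pi_i^\top c^{ip}=0$.

Fix $i,p$, and put $c=c^{ip}$ and $y=\Sigma_{(i)}c$. Then $\|y\|_\infty\lesssim n^{-3/2}$ and $\sum_jy_{ij}=0$. Extend $c$ by zero to $\cE$. The entries of $\Sigma c$ off $\cE_i$ are $O(n^{-5/2})$, so $\Omega_{(i)}y=c+O(n^{-5/2})$ in maximum norm. In the sum $\sum_jy_{ij}Z_{ij}\in n^{-1/2}\cA_{\{i\}}$, the terms $\bar\tau_i$ and $\bar\tau$ of \eqref{Z} cancel. The coefficient of $\xi_{il}$ in $\bar\tau_j\in\cA_{\{j\}}$ and in $n^{-1}P'_{ij}$ is $O(n^{-2})$ for $l\ne j$ and $O(n^{-1})$ for $l=j$. So the sum has constant term $O(n^{-3/2})$, and its coefficient of $\xi_{il}$ is $c_{il}+O(n^{-5/2})$.

Every other monomial has at least two nodes besides $i$. Those that cover $p$ form an element of $n^{-3/2}\cA_{\{i,p\}}$. The rest have at least four nodes after multiplication by $\xi_{ip}$. Dropping the term $j=p$ and replacing $Z_{ij}$ by $Z_{ij}^p$ also changes the sum by an element of $n^{-3/2}\cA_{\{i,p\}}$. By (R3), the sum over $i,p$ of $\xi_{ip}\sum_{j\ne p}y_{ij}Z^p_{ij}$ differs from twice the two-star part by a small polynomial. So this part is flat too.
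\end{proof}

\begin{lemma}\label{lem:marg}
Let $U\in\cH$ and $Y=U^\circ/\rho$, where $\rho^2\gtrsim\sigma^2(U^\circ)+n$. Then $Y\in\cU$, $Y$ is flat, and $\E(e^Y\mid d)/\E e^Y\to1$ in probability.
\end{lemma}

\begin{proof}
The first claim is immediate. Let $\PP_t\propto e^{tY}\PP$ for $0\le t\le1$. These laws are stable. We show that $Y^d$, when computed under $\PP_t$, is small.

The terms $\bar d_i^{\,2}$ in $U^d$ contribute to the gradient only through \eqref{square}. Hence $\nabla Y(q)$ is within Euclidean distance $O(n^{-1/2})$ of $a=\nabla\widetilde U(q)/\rho$, and $D^\top\Sigma a=0$. Also $\kappa_i(Y)=\kappa_i(U)\|\pi_i\|^2/\rho=O(n^{-5/2})$ at $t=0$. By Lemma \ref{lem:stable}(b) and Gronwall's inequality,
\[
\|q(t)-q\|\lesssim1,\qquad\|q(t)-q\|_\infty\lesssim n^{-1/2},\qquad\Sigma(t)-\Sigma\in n^{-1/2}\cM .
\]
It follows that $\|\Sigma(t)\nabla Y(q(t))-\Sigma a\|\lesssim n^{-1/2}$, so $\|D\alpha(Y)\|\lesssim n^{-1/2}$ under $\PP_t$. The entries of $\pi_i$ change by $O(n^{-3/2})$ and those of $(\nabla^2Y)_{(i)}$ by $O(n^{-2})$, so $\kappa_i(Y)=O(n^{-2})$ under $\PP_t$. Thus $Y^d$ is small.

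By Lemma \ref{lem:flat}, $Y$ is flat under $\PP_t$, uniformly in $t$. Finally,
\[
\frac{\partial}{\partial t}\PP_t(d=x)=\PP_t(d=x)\{\E_t(Y\mid d=x)-\E_tY\},
\]
and therefore
\[
\E\left|\frac{\E(e^Y\mid d)}{\E e^Y}-1\right|=\sum_x|\PP_1(d=x)-\PP_0(d=x)|\le\int_0^1\E_t|\E_t(Y\mid d)-\E_tY|\,dt\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:info}]
Let $U=u^\top T$, $\rho^2=\sigma^2(U^\circ)+n$ and $Y=U^\circ/\rho$. Since $Y$ is flat and has bounded central moments, $\Var\{\E(Y\mid d)\}\to0$. As $U^d$ is a function of $d$,
\begin{equation}\label{info}
u^\top I_n^cu=\E\Var(U^\circ\mid d)=\sigma^2(U^\circ)+o\{\sigma^2(U^\circ)+n\}.
\end{equation}
We have $\|\nabla U^\circ(q)-\nabla\widetilde U(q)\|\lesssim1$ and $u^\top I_nu=\nabla\widetilde U(q)^\top\Sigma\nabla\widetilde U(q)=O(n^2)$. Moreover $U^\circ$ and $U$ have the same triangle coefficients. Both claims now follow from the definition of $\sigma^2$.
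\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cond}]
Let $X_n=(I_n^c)^{-1/2}(T^\circ-\E T^\circ)$. For fixed $u\in\R^k$, put $Y=u^\top(I_n^c)^{-1/2}T^\circ$. By \eqref{info} and the assumption on $I_n^c$, Lemma \ref{lem:marg} applies to $Y$, and $\sigma^2(Y)\to\|u\|^2$. Hence $X_n\dto N(0,\mathrm{Id}_k)$. Functions of $d$ cancel from the conditional likelihood. So Lemmas \ref{lem:marg} and \ref{lem:mgf}(b) give
\[
\ell_c\{\theta+(I_n^c)^{-1/2}u\}-\ell_c(\theta)=Y-\log\E(e^Y\mid d)=u^\top X_n-\tfrac12\|u\|^2+o_p(1).
\]
If random concave functions on $\R^k$ converge pointwise in probability to a finite deterministic limit, the convergence is uniform on compact sets [\cite{Pollard}]. Apply this after subtracting $u^\top X_n$. By concavity, the maximizer over any deterministic subspace is the projection of $X_n$ on that subspace plus $o_p(1)$, and it is unique by analyticity. The whole space gives (a). In the variable $u$ the null is a subspace of codimension $r$. The statistic in (b) is therefore the squared distance from $X_n$ to that subspace plus $o_p(1)$, which proves (b).
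\end{proof}

\subsection{Proof of Theorem \ref{thm:tri}}

(a) Regard $x$ and $y$ as symmetric matrices with zero diagonal. Then $\nabla^2T(x)[y,y]=\tr(xy^2)/n$ and $\tr(y^2)=2\sum_ey_e^2$. A symmetric matrix with entries in $[0,1]$ has its eigenvalues in $[-n/2,n]$; for the lower bound, split a vector into its positive and negative parts. So the eigenvalues of $\nabla^2T$ lie in $[-1,2]$, and $\Phi$ is uniformly strongly concave for $\theta$ in a compact subset of $(-4,2)$. Next, $\partial_FT=1/n$ for every triangle $F$. Under \eqref{S}, Lemma \ref{lem:info} therefore gives $I_n^c\asymp I_n+n$.

Let $a=\nabla\widetilde T(q)$. Then $I_n\asymp\|a\|^2$ and $a_{ij}=(q^2)_{ij}/n-\alpha_i-\alpha_j$ with bounded $\alpha$, where $q^2$ is the matrix square. Let $f\in\R^n$ be the centered vector of the numbers $d_i(q)/n$. Since $\mathbf1^\top qf=n\|f\|^2$, we have $f^\top q^2f/n\ge\|f\|^4$. Since $\mathbf1^\top f=0$, it follows that $\sum_{i\ne j}f_if_ja_{ij}\ge\|f\|^4-C\|f\|^2$. The Cauchy--Schwarz inequality gives
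\begin{equation}\label{alow}
\|a\|\ge c\|f\|^2-C,
\end{equation}
which proves the last claim.

(b) Now $q_{ij}=\mu(\beta_i+\beta_j)$ and $\Sigma=W$. We have $|f_i-f_j|\asymp|\beta_i-\beta_j|$, so $\|f\|^2\asymp ns_n^2$. Up to terms of the form $\alpha_i+\alpha_j$ and an error $O(n^{-1})$, the quantity $(q^2)_{ij}/n$ equals
\[
n^{-1}\sum_l\{\mu(\beta_i+\beta_l)-\mu(\bar\beta+\beta_l)\}\{\mu(\beta_j+\beta_l)-\mu(\bar\beta+\beta_l)\}=O(|\beta_i-\bar\beta|\,|\beta_j-\bar\beta|).
\]
So $\|a\|\lesssim ns_n^2+1$. With \eqref{alow}, this gives $I_n^c\asymp I_n+n\asymp n^2s_n^4+n$. Formula \eqref{bias} becomes
\[
b_n=-\frac12\sum_i\frac1{v_{ii}}\Big\{\frac1n\sum_{j\ne l}w_{ij}w_{il}q_{jl}+\sum_j(1-2q_{ij})w_{ij}a_{ij}\Big\}\le-cn+C\|a\| ,
\]
where $j,l\ne i$. Hence $b_n\le-cn/2$ if $s_n$ is below a small constant $s_0$, and the bound on $\lambda_n=b_n^2/I_n$ follows.

(c) By Lemma \ref{lem:mgf}(b), $\widetilde T-\E\widetilde T=O_p\{(I_n+n)^{1/2}\}=o_p(n)$. By \eqref{score}, $-Cn\le g_n\le-cn$ with probability tending to one. Let $\widehat q$ be the vector of edge probabilities at $\widehat\gamma^0=(\widehat\beta^0,0)$. By Theorem \ref{thm:node}(a) with $\theta$ known and Lemma \ref{lem:quad}, with probability tending to one,
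\[
\|\widehat q-q\|^2\lesssim n\|\widehat\beta^0-\beta\|^2\lesssim n,\qquad\text{and so}\qquad \|\nabla\widetilde T(\widehat q)\|^2\lesssim n^2s_n^4+n .
\]
Tilting the law at $\widehat\gamma^0$ by $t\widetilde T$ stays within the model. Lemma \ref{lem:mgf}(a), applied to this law, gives for $|t|\le t_0$
\[
\tfrac12\Lambda_\theta\ge tg_n-Ct^2(n^2s_n^4+n)-C|t| .
\]
Take $t=-c_1n/(n^2s_n^4+n)$ with a small constant $c_1$. This gives the first claim. If $s_n=O(n^{-1/4})$, then $\Lambda_\theta\gtrsim n$. By concavity, any maximizer satisfies $\Lambda_\theta/2\le\nabla\ell(\widehat\gamma^0)^\top(\widehat\gamma-\widehat\gamma^0)=\widehat\theta g_n$. Hence $\widehat\theta\le-c'$. \qed

\end{document}
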